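\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\F{{\bf F}}
\def\P{{\bf P}}
\def\cD{\mathscr{D}}
\def\cL{\mathscr{L}}
\def\cU{\mathscr{U}}
\def\tX{\widetilde{X}}
\def\tY{\widetilde{Y}}
\def\tO{\widetilde{O}}
\def\lra{\longrightarrow}
\def\bw#1{{\textstyle\bigwedge^{\!#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[lemm]{Remark}

\subjclass[2020]{14J45, 14D05, 14K30, 14J42}

\begin{document}

\title[Gushel--Mukai varieties: monodromy and periods]
{Gushel--Mukai varieties: monodromy and periods modulo $2$}
\author{Claude}
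\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Kuznetsov identified the vanishing cohomology of a Gushel--Mukai variety of dimension 4 or 6 with the primitive second cohomology of its double EPW sextic. We determine what remains of this theorem in dimensions 3 and 5: the 2-torsion of the intermediate Jacobian is the reduction modulo 2 of the same lattice, divided by its radical. We deduce that the monodromy group of Gushel--Mukai threefolds, and that of fivefolds, is $\Sp_{20}(\Z)$. We also prove that the joint monodromy group of the odd and even periods is the fiber product of the two separate groups over $\Sp_{20}(\F_2)$, so that the two local systems have nothing else in common.
\end{abstract}

\maketitle

\section{Introduction}

The smooth complex Fano varieties of Picard number 1, degree 10, and coindex 3 are the {\sf Gushel--Mukai (GM) varieties} of dimensions 3, 4, 5, and 6. Each of them determines a 6-dimensional vector space $V_6$ and a Lagrangian subspace $A\subset\bw3V_6$, and a Lagrangian which occurs in one of these dimensions occurs in all four (\cite{DK1}).

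The periods of a GM variety depend only on $A$ and on the parity of the dimension. In even dimensions, they form a Hodge structure of K3 type on a lattice of rank 22. Debarre and Kuznetsov proved in \cite{DK2} that this is the primitive cohomology of a hyperk\"ahler fourfold, the {\sf double EPW sextic} $\tY_A$. In odd dimensions, the periods form a principally polarized abelian variety of dimension 10, which the same authors identified in \cite{DK3} with the Albanese variety of a surface attached to $A$. The 20-dimensional moduli space of Lagrangians thus has two period maps, one to an orthogonal modular variety and one to a Siegel modular variety. The purpose of this article is to find the exact relation between the underlying local systems.

Let $n\in\{3,5\}$. An ordinary GM variety $X$ of dimension $n$ is a quadric section of a smooth linear section $M$ of $\Gr(2,5)$. The double cover $\tX\to M$ branched along $X$ is a GM variety of dimension $n+1$ with the same Lagrangian. We set
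\begin{equation*}
H:=H^n(X;\Z)\qquad\text{and}\qquad\Lambda:=H^{n+1}(\tX;\Z)_{00},
\end{equation*}
where the subscript indicates the orthogonal of the Schubert classes. The radical of the intersection form on $\Lambda/2\Lambda$ is $2\Lambda^\vee/2\Lambda$.

\begin{theo}\label{thA}
There is a canonical isomorphism of symplectic $\F_2$-vector spaces
\begin{equation*}
\psi\colon\Lambda/2\Lambda^\vee\xrightarrow{\ \sim\ }H/2H=J(X)[2],
\end{equation*}
compatible with parallel transport. If $a\in\Lambda$ is the class of an algebraic cycle $Z$ on $\tX$, then $\psi(a)$ is the Abel--Jacobi image of $Z\vert_X$.
\end{theo}

Combined with \cite{DK2}, this expresses the 2-torsion of the intermediate Jacobian $J(X)$ in terms of $H^2(\tY_A;\Z)_0$ (Corollary~\ref{coEPW}).

Let $\tO^+(\Lambda)$ be the group of isometries of $\Lambda$ which act trivially on $\Lambda^\vee/\Lambda$ and preserve the two components of the period domain. Through $\psi$, it acts on $H/2H$. Our main result concerns the family of all pairs $(X,\tX)$.

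\begin{theo}\label{thB}
Let $n\in\{3,5\}$. The monodromy group of $H$ is $\Sp(H)\simeq\Sp_{20}(\Z)$, the monodromy group of $\Lambda$ is $\tO^+(\Lambda)$, and the monodromy group of $H\oplus\Lambda$ is the fiber product
\begin{equation*}
\Sp(H)\times_{\Sp(H/2H)}\tO^+(\Lambda).
\end{equation*}
\end{theo}

In particular, Theorem~\ref{thA} has no analogue modulo any integer $m>2$, even if $\Lambda$ is replaced with a tensor construction (Corollary~\ref{coIndep}). The two theorems also describe the theta characteristics of $J(X)$: they correspond to the square roots of a Schubert cycle on $X$, their parity can be read off $\Lambda^\vee$, and the monodromy has only two orbits on them (Theorem~\ref{thTheta}). Over a finite field, we get a congruence between the Frobenius polynomials of $X$ and $\tX$ (Corollary~\ref{coGalois}).

The methods have well-known ancestors. Beauville computed in \cite{B} the monodromy groups of complete intersections in projective space; in odd dimensions, he combined Lefschetz theory with the work of Janssen \cite{J}, and we do the same. The comparison modulo 2 between a divisor and a double cover branched along it is classical for plane curves (see \cite{DO} for quartics and \cite{vG} for sextics). Carlson and Toledo used the monodromy of cyclic covers in \cite{CT} to produce elements in the kernel of the monodromy of hypersurfaces. The assertion of Theorem~\ref{thB} about $\Lambda$ alone follows quickly from the Torelli theorem and is presumably known to experts. The contribution of this article is the identification in Theorem~\ref{thA} and the determination of the odd and joint monodromy groups, which we have not found in the literature.

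These results fall short of the main open question on GM varieties, which is whether a very general GM fourfold is stably rational (it is irrational by \cite{BMP}). We were not able to answer that question, and nothing below decides it.

The article is organized as follows. In Section~\ref{s2}, we collect the facts on GM varieties and their period maps that we need. In Section~\ref{s3}, we compare the cohomology of $X$ and $\tX$ and construct $\psi$. In Section~\ref{s4}, we compute the monodromy groups and finish the proofs of Theorems~\ref{thA} and~\ref{thB}. Section~\ref{s5} contains the applications. In Appendix~\ref{app}, we prove a lemma on the lattice $\Lambda$.

\section{Geometry of Gushel--Mukai varieties}\label{s2}

We work over $\C$, except in Section~\ref{sArith}. We fix $n\in\{3,5\}$ and write $n+1=2p$.

\subsection{The parameter space}

Let $V_5$ be a vector space of dimension 5. Given a subspace $W\subset\bw2V_5$ of dimension $n+5$ and a quadratic form $q$ on $W$, we set
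\begin{equation*}
M:=\Gr(2,V_5)\cap\P(W),\qquad X:=M\cap\{q=0\}.
\end{equation*}
Let $S$ be the set of pairs $(W,q)$ for which $X$ is smooth of dimension $n$. It is open in a vector bundle over a Grassmannian, hence is a smooth irreducible variety. The varieties $X$ are the smooth {\sf ordinary} GM varieties of dimension $n$.

For $(W,q)\in S$, the variety $M$ is smooth of dimension $2p$ (\cite[Proposition~2.22]{DK1}). The equation $y^2=q$ defines a double cover
\begin{equation*}
\pi\colon\tX\lra M
\end{equation*}
branched along $X$, and $\tX$ is a smooth {\sf special} GM variety of dimension $2p$. We let $\iota$ be the covering involution and we identify $X$ with its fixed locus. Both $X$ and $\tX$ form smooth projective families over $S$.

\subsection{Lagrangians and EPW sextics}

Set $V_6:=V_5\oplus\C v_0$ and identify $\bw5V_5$ with $\C$. The Lagrangian subspace associated with both $X$ and $\tX$ in \cite[Section~3]{DK1} is, up to rescaling $v_0$,
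\begin{equation*}
A:=\{\xi+v_0\wedge w\mid \xi\in\bw3V_5,\ w\in W,\ \xi\wedge w'=q(w,w')\text{ for all }w'\in W\}.
\end{equation*}
By \cite[Theorems~3.10 and~3.16]{DK1}, this construction identifies $S$ with the variety of Lagrangian subspaces $A\subset\bw3V_6$ which contain no decomposable vectors and satisfy $\dim(A\cap\bw3V_5)=5-n$.

For any Lagrangian $A$ with no decomposable vectors, set
\begin{align*}
Y_A^{\ge3}&:=\{[v]\in\P(V_6)\mid\dim(A\cap(v\wedge\bw2V_6))\ge3\},\\
Y^\ell_{A^\perp}&:=\{[U_5]\in\P(V_6^\vee)\mid\dim(A\cap\bw3U_5)=\ell\}.
\end{align*}
The strata $Y^0_{A^\perp}$ and $Y^2_{A^\perp}$ are non-empty and irreducible: the first is the complement of a sextic hypersurface and the second is the smooth locus of an integral surface (\cite[Section~2.2]{DK2}). The condition $Y_A^{\ge3}=\varnothing$ defines a dense open subset $S^0\subset S$. When it holds, O'Grady's double EPW sextic $\tY_A$ is a smooth hyperk\"ahler fourfold (\cite{O1}).

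\subsection{Cohomology and periods}\label{sPer}

The following facts are Propositions~3.1, 3.4, and~3.9 of \cite{DK2}. The integral cohomology groups of $X$ and $\tX$ are torsion-free, the odd cohomology of $\tX$ vanishes, the group $H^{2p}(X;\Z)$ consists of Hodge classes, and the symplectic lattice $H$ has rank 20. For the normalized intersection form $(a,b):=(-1)^p\int_{\tX}ab$, there is an isometry
\begin{equation}\label{eqLambda}
\Lambda\simeq\Lambda_0\oplus\Z u_1\oplus\Z u_2,\qquad\Lambda_0:=E_8^{\oplus2}\oplus U^{\oplus2},\qquad(u_i,u_j)=2\delta_{ij}.
\end{equation}
In particular, $\Lambda^\vee/\Lambda\simeq(\Z/2\Z)^2$, and $\Lambda/2\Lambda^\vee\simeq\Lambda_0/2\Lambda_0$ is a symplectic $\F_2$-vector space of dimension 20.

The manifold
\begin{equation*}
\Omega:=\{\omega\in\P(\Lambda\otimes\C)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)<0\}
\end{equation*}
has two components, which are exchanged by the reflection in any vector of $\Lambda$ of square $-2$. Let $\Omega^+$ be one of them. The period space is the quasi-projective variety $\cD:=\tO^+(\Lambda)\backslash\Omega^+$, and the Hodge structure on $\Lambda$ defines an algebraic map
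\begin{equation*}
\wp\colon S^0\lra\cD.
\end{equation*}
By \cite[Theorem~5.1 and Section~5.4]{DK2}, the point $\wp(A)$ is the period point of $\tY_A$. The Torelli theorem for double EPW sextics (\cite[Theorem~1.3]{O2}; see also \cite[Section~5.4]{DK2}) says that the period points of smooth double EPW sextics fill a dense open subset of $\cD$, and that two of them coincide if and only if the Lagrangians are in the same $\GL(V_6)$-orbit.

\begin{lemm}\label{leFibers}
The map $\wp$ is dominant and its non-empty fibers are irreducible.
\end{lemm}

\begin{proof}
Let $A$ be a Lagrangian with no decomposable vectors and with $Y_A^{\ge3}=\varnothing$. The fiber of $\wp$ over the period point of $\tY_A$ is the image, by the map $g\mapsto gA$, of
\begin{equation*}
\{g\in\GL(V_6)\mid[g^{-1}V_5]\in Y^{5-n}_{A^\perp}\}.
\end{equation*}
This variety is a principal bundle over $Y^{5-n}_{A^\perp}$ under the stabilizer of $V_5$, which is a connected group. It is therefore non-empty and irreducible.
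\end{proof}

\section{Cohomology modulo 2}\label{s3}

\subsection{Schubert classes}

We denote by $\sigma_{i,j}$ the Schubert classes on $\Gr(2,V_5)$, as well as their restrictions to $M$.

\begin{lemm}\label{leM}
The group $H^\bullet(M;\Z)$ is torsion-free and vanishes in odd degrees. The lattice $H^{2p}(M;\Z)$ has an orthonormal basis $(c_1,c_2)$, given by $(\sigma_{1,1},\sigma_2-\sigma_{1,1})$ when $n=3$ and by $(\sigma_{2,1},\sigma_3)$ when $n=5$.
\end{lemm}

\begin{proof}
When $n=5$, the variety $M$ is the Grassmannian and this is Schubert calculus.

When $n=3$, the first assertion follows from the Lefschetz Hyperplane Theorem, Poincar\'e duality, and the Universal Coefficient Theorem. The fourfold $M$ is the base locus of a pencil of hyperplane sections of $\Gr(2,V_5)$. A singular hyperplane section is singular along a plane, which would meet $M$ at singular points. All members of the pencil are therefore smooth, and the Lefschetz Theorem shows that they have Euler characteristic 8. Computing the Euler characteristic of the total space of the pencil in two ways, we get $10+\chi(M)=2\cdot8$, hence $b_4(M)=2$. Finally, the equalities $\sigma_{1,1}^2=\sigma_{1,1}\sigma_2=1$ and $\sigma_2^2=2$ hold on $M$, so the given classes are orthonormal.
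\end{proof}

\begin{lemm}\label{leK}
The orthogonal projection induces an isomorphism
\begin{equation*}
H^{2p}(\tX;\Z)/\pi^*H^{2p}(M;\Z)\simeq\Lambda^\vee.
\end{equation*}
Moreover, $\pi_*\Lambda=0$ and $\iota^*$ acts on $\Lambda$ by $-1$.
\end{lemm}

\begin{proof}
By Lemma~\ref{leM}, the sublattice $K:=\pi^*H^{2p}(M;\Z)$ has discriminant 4 and its orthogonal is $\Lambda$. The lattice $H^{2p}(\tX;\Z)$ is unimodular, hence the saturation of $K$ has the same discriminant as $\Lambda$, which is also 4. So $K$ is primitive, and the first assertion follows from unimodularity. The projection formula gives $\pi_*\Lambda=0$, and we have $1+\iota^*=\pi^*\pi_*$.
\end{proof}

\subsection{The comparison isomorphism}

Let $j\colon M^\circ:=M\smallsetminus X\to M$ be the inclusion. There is an exact sequence of sheaves
\begin{equation}\label{eqSheaves}
0\to\Z_M\to\pi_*\Z_{\tX}\to j_!\cL\to0,
\end{equation}
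where $\cL$ is the rank-1 local system on $M^\circ$ attached to the double cover. The reduction of $\cL$ modulo 2 is the constant sheaf $\F_2$, and the composition
\begin{equation}\label{eqTrace}
\pi_*\Z_{\tX}\to j_!\cL\to j_!\F_2\to(\F_2)_M
\end{equation}
is the reduction modulo 2 of the trace map.

\begin{prop}\label{prSeq}
There is a canonical isomorphism
\begin{equation*}
t\colon\Lambda^\vee/2\Lambda^\vee\xrightarrow{\ \sim\ }H^{2p}(M,X;\F_2).
\end{equation*}
It identifies the exact sequence
\begin{equation*}
0\to\Lambda/2\Lambda^\vee\to\Lambda^\vee/2\Lambda^\vee\to\Lambda^\vee/\Lambda\to0
\end{equation*}
with the sequence of the pair $(M,X)$,
\begin{equation}\label{eqPair}
0\to H/2H\xrightarrow{\ \partial\ }H^{2p}(M,X;\F_2)\to H^{2p}(M;\F_2)\to0,
\end{equation}
which is therefore exact.
\end{prop}

\begin{proof}
Since $H^{2p+1}(M;\Z)=0$, the sequence~\eqref{eqSheaves} and Lemma~\ref{leK} give $H^{2p}_c(M^\circ;\cL)\simeq\Lambda^\vee$. Reduction of coefficients modulo 2 then provides an injection
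\begin{equation*}
t\colon\Lambda^\vee/2\Lambda^\vee\lra H^{2p}_c(M^\circ;\F_2)=H^{2p}(M,X;\F_2),
\end{equation*}
whose source has dimension 22.

Since $H^n(M;\F_2)=0$, the sequence~\eqref{eqPair} is exact except possibly on the right. Its outer terms have dimensions 20 and 2. It follows that its middle term has dimension exactly 22, that it is exact on the right, and that $t$ is bijective.

By~\eqref{eqTrace}, the composition of $t$ with the map to $H^{2p}(M;\F_2)$ is induced by $\pi_*$. It vanishes on $\Lambda$ by Lemma~\ref{leK}. Hence $t$ maps $\Lambda/2\Lambda^\vee$ into $H/2H$, and both spaces have dimension 20.
\end{proof}

We denote by $\psi\colon\Lambda/2\Lambda^\vee\to H/2H$ the isomorphism induced by $t$. The sequence~\eqref{eqSheaves} exists in families, so $t$ and $\psi$ are isomorphisms of local systems on $S$. The compatibility of $\psi$ with the intersection forms is proved in Lemma~\ref{leIsom}.

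\subsection{The Abel--Jacobi map}

We identify $J(X)[2]=\frac12H/H$ with $H/2H$.

\begin{prop}\label{prAJ}
Let $Z$ be a cycle of codimension $p$ on $\tX$ whose class $a$ is in $\Lambda$. The cycle $Z\vert_X$ is homologically trivial and its Abel--Jacobi image is $\psi(a)$.
\end{prop}

\begin{proof}
The involution $\iota$ is trivial on $X$ and acts on $\Lambda$ by $-1$. Since $H^{2p}(X;\Z)$ is torsion-free, $\Lambda$ restricts to zero on $X$. Let $E$ be the preimage of $\Lambda$ in $H^{2p}(\tX,X;\Z)$. As $H^n(\tX;\Z)=0$, we obtain an extension of mixed Hodge structures
\begin{equation*}
0\to H\xrightarrow{\ \partial\ }E\to\Lambda\to0.
\end{equation*}
The Abel--Jacobi image of $Z\vert_X$ is, up to sign, the class in $J(X)=\Ext^1(\Z(-p),H)$ of the pullback of this extension by $a$. This class is represented by the difference between an integral lift of $a$ and a lift in $F^pE_\C$.

Choose a lift $\tilde a\in E$ of $a$, and write $\tilde a+\iota^*\tilde a=\partial b$ with $b\in H$. The anti-invariant part of $E_\Q$ is a mixed Hodge substructure which maps isomorphically onto $\Lambda_\Q$. Hence $\frac12(\tilde a-\iota^*\tilde a)$ is a lift of $a$ in $F^pE_\C$, and the extension class is $b/2$.

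On the other hand, the class $\pi_*\tilde a\in H^{2p}(M,X;\Z)$ has image $\pi_*a=0$ in $H^{2p}(M;\Z)$, so it is the boundary of some $b'\in H$. Applying $\pi^*$, we get $b'=b$. By~\eqref{eqTrace}, the reduction of $\pi_*\tilde a$ modulo 2 is $t(a)$. Thus $\psi(a)$ is the class of $b$.
\end{proof}

\section{Monodromy groups}\label{s4}

We fix a base point $(W,q)$ in $S^0$ and let
\begin{equation*}
\Gamma\subset\Sp(H)\times O(\Lambda)
\end{equation*}
be the image of $\pi_1(S)$. It is also the image of $\pi_1(S^0)$. We denote its projections by $\Gamma_H$ and $\Gamma_\Lambda$. The monodromy fixes the Schubert classes, hence acts trivially on $\Lambda^\vee/\Lambda$. By continuity of the period point, it also preserves $\Omega^+$. Thus $\Gamma_\Lambda\subset\tO^+(\Lambda)$. Since $\psi$ is an isomorphism of local systems, we have
\begin{equation}\label{eqEquiv}
\psi(ha)=g\psi(a)\qquad\text{for all }(g,h)\in\Gamma\text{ and }a\in\Lambda.
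\end{equation}

\subsection{Vanishing cycles}

Keep $M$ fixed and let $q$ vary in a Lefschetz pencil. When $X$ acquires a node, with local equation $\sum x_i^2=s$, so does $\tX$, with local equation $\sum x_i^2-y^2=s$. By the Picard--Lefschetz formulas, the corresponding loop acts by an element $(T_\delta,R_{\tilde\delta})$ of $\Gamma$, where
\begin{equation*}
T_\delta(x)=x\pm\langle x,\delta\rangle\delta,\qquad R_{\tilde\delta}(a)=a-(a,\tilde\delta)\tilde\delta.
\end{equation*}
Here $\delta\in H$ and $\tilde\delta\in\Lambda$ are the vanishing cycles, and $(\tilde\delta,\tilde\delta)=2$.

Let $\Delta\subset H$ be the set of all vanishing cycles, with both orientations, and let $\Gamma_\Delta\subset\Gamma_H$ be the group generated by the transvections $T_\delta$. By Lefschetz theory (\cite{L}), the elements of $\Delta$ are all conjugate under $\Gamma_\Delta$ up to sign, and they generate the kernel of $H_n(X;\Z)\to H_n(M;\Z)=0$. So $\Delta$ generates $H$, and its elements are primitive.

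\begin{lemm}\label{leIsom}
We have $\psi(\tilde\delta)\equiv\delta\pmod2$ for every vanishing cycle, and $\psi$ is an isometry.
\end{lemm}

\begin{proof}
Applying~\eqref{eqEquiv} to $(T_\delta,R_{\tilde\delta})$, we obtain, for all $a\in\Lambda$, the equality
\begin{equation*}
(a,\tilde\delta)\,\psi(\tilde\delta)=\langle\psi(a),\delta\rangle\,\delta
\end{equation*}
in $H/2H$. Since $\delta$ is primitive and $\psi$ is onto, the right side is non-zero for some $a$. Therefore $\psi(\tilde\delta)\equiv\delta$, and then $(a,\tilde\delta)\equiv\langle\psi(a),\psi(\tilde\delta)\rangle$ for all $a$. As the $\delta$ generate $H/2H$, the $\tilde\delta$ generate $\Lambda/2\Lambda^\vee$, and the lemma follows.
\end{proof}

Together with Propositions~\ref{prSeq} and~\ref{prAJ}, this proves Theorem~\ref{thA}.

\begin{lemm}\label{leA2}
There exist $\delta_1,\delta_2\in\Delta$ with $\langle\delta_1,\delta_2\rangle=1$.
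\end{lemm}

\begin{proof}
Let $x\in M$ and let $\ell$ be a line tangent to $M$ at $x$ but not contained in $M$. Since $M$ is an intersection of quadrics, $\ell$ meets $M$ only at $x$. Let $q_0$ be a general quadratic form on $W$ whose kernel contains $\ell$. By Bertini's theorem, the divisor of $q_0$ on $M$ is smooth away from $x$. At $x$, the Hessian of its local equation vanishes in the direction of $\ell$. So $x$ is an isolated singular point with Milnor number at least 2.

Affine functions near $x$ are restrictions of quadrics, hence this singularity has a Morsification in our linear system, and its vanishing cycles belong to $\Delta$. An isolated hypersurface singularity which is not a node deforms to a singularity of type $A_2$, hence has two vanishing cycles with intersection number 1 (\cite[Part~I]{AGV}).
\end{proof}

We write $\Sp(H)[2]$ for the kernel of $\Sp(H)\to\Sp(H/2H)$. We will use the following two results, which hold for any unimodular symplectic lattice $H$ of rank at least 4.
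\begin{itemize}
\item[(J)] Let $\Delta\subset H$ be a generating set which is a single orbit under the group $\Gamma_\Delta$ generated by the $T_\delta$, for $\delta\in\Delta$, and which contains two elements with product 1. Then $\Gamma_\Delta$ contains $\Sp(H)[2]$ (Janssen, \cite[Theorem~2.5]{J}).
\item[(M)] If $\delta\in H$ is primitive, the smallest normal subgroup of $\Sp(H)$ which contains $T_\delta^2$ is $\Sp(H)[2]$ (Mennicke, \cite{M}).
\end{itemize}

\begin{coro}\label{coLevel2}
The group $\Gamma_H$ contains $\Sp(H)[2]$.
\end{coro}

\begin{proof}
With the notation of Lemma~\ref{leA2}, the element $(T_{\delta_1}T_{\delta_2})^3$ sends $\delta_1$ to $-\delta_1$. So $\Delta$ is a single orbit, and (J) applies.
\end{proof}

\subsection{Even dimensions}

\begin{prop}\label{prEven}
We have $\Gamma_\Lambda=\tO^+(\Lambda)$.
\end{prop}

\begin{proof}
The loop $(W,e^{i\theta}q)$, for $0\le\theta\le2\pi$, acts on the cohomology of $\tX$ by $\iota^*$. Hence $-1\in\Gamma_\Lambda$ by Lemma~\ref{leK}.

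By Lemma~\ref{leFibers}, there is a dense Zariski open subset $\cD_1\subset\cD$ over which $\wp$ is smooth and surjective, with connected fibers. After shrinking it, we may assume that $\tO^+(\Lambda)/\{\pm1\}$ acts freely on its preimage $\Omega_1\subset\Omega^+$. This preimage is the complement of a proper analytic subset, hence is connected. Therefore,
\begin{equation*}
\Gamma_\Lambda\backslash\Omega_1\lra\cD_1
\end{equation*}
is a connected topological covering whose degree (possibly infinite) is the index of $\Gamma_\Lambda$ in $\tO^+(\Lambda)$.

By definition of $\Gamma_\Lambda$, the map $\wp^{-1}(\cD_1)\to\cD_1$ lifts to this covering. The lift is constant on the fibers of $\wp$ because they are connected. Since $\wp$ is open over $\cD_1$, the lift descends to a continuous section of the covering, which must then have degree 1.
\end{proof}

\subsection{Odd dimensions and the joint monodromy}

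\begin{proof}[Proof of Theorem~\ref{thB}]
By Proposition~\ref{prEven} and Lemma~\ref{leLattice}, the group $\Gamma_\Lambda$ maps onto $\Sp(\Lambda/2\Lambda^\vee)$. By~\eqref{eqEquiv} and Lemma~\ref{leIsom}, the group $\Gamma_H$ maps onto $\Sp(H/2H)$. It contains the kernel $\Sp(H)[2]$ by Corollary~\ref{coLevel2}, hence $\Gamma_H=\Sp(H)$.

Consider now
\begin{equation*}
N:=\{g\in\Sp(H)\mid(g,1)\in\Gamma\}.
\end{equation*}
This subgroup is normal in $\Gamma_H=\Sp(H)$. Since reflections are involutions, we have $(T_\delta,R_{\tilde\delta})^2=(T_\delta^2,1)$, so $T_\delta^2\in N$. By (M), the group $N$ contains $\Sp(H)[2]$.

By~\eqref{eqEquiv}, the group $\Gamma$ is contained in the fiber product. Conversely, let $(g,h)$ be in the fiber product. By Proposition~\ref{prEven}, there exists $g'$ with $(g',h)\in\Gamma$. The elements $g$ and $g'$ have the same reduction modulo 2, hence $gg'^{-1}\in N$ and $(g,h)\in\Gamma$.
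\end{proof}

\begin{rema}
The monodromy of any smooth family of GM varieties of dimension $n$ (resp.\ $n+1$) is contained in $\Sp(H)$ (resp.\ $\tO^+(\Lambda)$). These groups are therefore also the monodromy groups of all smooth GM varieties of the given dimension, ordinary and special together.
\end{rema}

\section{Applications}\label{s5}

\subsection{Odd and even periods}

For a Lagrangian $A$ with no decomposable vectors and with $Y_A^{\ge3}=\varnothing$, let $\Lambda_A:=H^2(\tY_A;\Z)_0$ be the primitive cohomology, endowed with the Beauville--Bogomolov form.

\begin{coro}\label{coEPW}
Let $X$ be any smooth GM variety of dimension $3$ or $5$ whose Lagrangian $A$ satisfies $Y_A^{\ge3}=\varnothing$. There is an isometry
\begin{equation*}
J(X)[2]\simeq\Lambda_A/2\Lambda_A^\vee.
\end{equation*}
For ordinary varieties, it is obtained by composing $\psi$ with the Hodge isometry of \textup{\cite[Theorem~5.1]{DK2}}.
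\end{coro}

\begin{proof}
If $X$ is ordinary, the Lagrangian of $\tX$ is $A$, and we apply Theorem~\ref{thA}. In general, the principally polarized abelian variety $J(X)$ depends only on $A$ (\cite[Theorem~1.1]{DK3}), so we may replace $X$ with an ordinary variety with the same Lagrangian.
\end{proof}

By a {\sf tensor construction} on a local system, we mean a subquotient of a direct sum of tensor products of copies of that system and of its dual.

\begin{coro}\label{coIndep}
If a local system on $S$ is a tensor construction on both $H$ and $\Lambda$, its monodromy factors through $\Sp(H/2H)$. In particular, for $m>2$, the local system $H/mH$ is not a tensor construction on $\Lambda$.
\end{coro}

\begin{proof}
The group $\Gamma$ acts on such a local system, and the kernels of both of its projections act trivially. By Theorem~\ref{thB}, these two kernels generate the kernel of $\Gamma\to\Sp(H/2H)$. For $m>2$, the element $(T_\delta^2,1)$ acts non-trivially on $H/mH$.
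\end{proof}

\subsection{Theta characteristics}

A {\sf theta characteristic} of $J(X)$ is a quadratic form $H/2H\to\F_2$ whose polar form is the intersection form. Its {\sf parity} is its Arf invariant. Theta characteristics form a torsor under $J(X)[2]$ and correspond to symmetric theta divisors.

Let $D(X)$ be the Deligne cohomology group $H^{2p}_{\mathrm D}(X;\Z(p))$. It is an extension of $H^{2p}(X;\Z)$ by $J(X)$. When $n=3$, it is the Chow group of 1-cycles on $X$, by \cite[Theorem~1]{BS} and the existence of lines on $X$. Since $M$ has no odd cohomology, every class $c\in H^{2p}(M;\Z)$ has a unique lift to Deligne cohomology, hence a restriction $c\vert_X\in D(X)$. We set
\begin{equation*}
R(c):=\{z\in D(X)\mid2z=c\vert_X\}.
\end{equation*}

\begin{lemm}\label{leRoots}
The set $R(c)$ is canonically isomorphic, as a $J(X)[2]$-torsor, to the fiber of $H^{2p}(M,X;\F_2)\to H^{2p}(M;\F_2)$ over the class of $c$.
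\end{lemm}

\begin{proof}
By~\eqref{eqPair}, the restriction of $c$ to $H^{2p}(X;\Z)$ is divisible by 2. As $J(X)$ is a divisible group, $R(c)$ is non-empty, hence is a torsor under $D(X)[2]=J(X)[2]$.

Represent the restriction map in Deligne cohomology by a morphism $r\colon C_M\to C_X$ of complexes of free abelian groups. The Deligne complex differs from $\Z(p)$ by a complex of $\C$-vector spaces, so $C_M/2$ and $C_X/2$ compute cohomology with coefficients in $\F_2$. Given $z\in R(c)$, choose cocycles $\hat c$ and $\hat z$ representing $c$ and $z$, and write $r\hat c-2\hat z=db$. The pair $(\hat c,b)$ is a relative cocycle modulo 2 and defines a class in the required fiber.

Changing $\hat c$ by a coboundary changes this pair by a relative coboundary, and changing $\hat z$ by a coboundary changes $b$ by a multiple of 2. The remaining choice is that of $b$, which changes the class by the image of an element of $H^n_{\mathrm D}(X;\Z(p))$. Since $H\cap F^p=0$, this group is a quotient of the vector space $H^{n-1}(X;\C)$. It is therefore divisible, and its image modulo 2 is zero. So the class is well defined.

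Finally, adding to $z$ an element of $D(X)[2]$ adds to the class the boundary of the corresponding element of $H^n(X;\F_2)$, under the Bockstein isomorphism. We thus have a morphism of torsors.
\end{proof}

With the notation of Lemma~\ref{leM}, set $c_0:=c_1+c_2$. This is $\sigma_2$ when $n=3$ and $\sigma_3+\sigma_{2,1}$ when $n=5$. Let $\Lambda^\theta\subset\Lambda^\vee$ be the set of vectors whose square is an odd integer. By~\eqref{eqLambda}, it is the coset $\frac12(u_1+u_2)+\Lambda$.

\begin{theo}\label{thTheta}
There are canonical isomorphisms of $J(X)[2]$-torsors
\begin{equation*}
R(c_0)\simeq\Lambda^\theta/2\Lambda^\vee\simeq\{\text{theta characteristics of }J(X)\}.
\end{equation*}
The theta characteristic attached to $y\in\Lambda^\theta$ has parity $\frac12((y,y)-1)$. The monodromy group has exactly two orbits on these torsors, with $2^9(2^{10}+1)$ and $2^9(2^{10}-1)$ elements.
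\end{theo}

\begin{proof}
Let $y\in\Lambda^\vee$ be the projection of $\tilde y\in H^{2p}(\tX;\Z)$, and set $c:=\pi_*\tilde y$. We have $\tilde y=y+\frac12\pi^*c$, hence $(y,y)\equiv\frac12c^2\pmod\Z$. The only non-zero class in $H^{2p}(M;\F_2)$ with even square is that of $c_0$. So $t$ maps $\Lambda^\theta/2\Lambda^\vee$ onto the fiber over $c_0$, and Lemma~\ref{leRoots} gives the first isomorphism.

For $y\in\Lambda^\theta$, consider the quadratic form
\begin{equation*}
\kappa_y(a):=\tfrac12(a,a)+(a,y)\pmod2
\end{equation*}
on $\Lambda/2\Lambda$. Write $y=y_0+\frac12(k_1u_1+k_2u_2)$, with $y_0\in\Lambda_0$ and $k_1,k_2$ odd. We have $\kappa_y(u_i)=1+k_i=0$, so $\kappa_y$ vanishes on the radical and descends to $\Lambda/2\Lambda^\vee$. Through $\psi$, it is a theta characteristic. It depends only on $y$ modulo $2\Lambda^\vee$, and $\kappa_{y+a}=\kappa_y+(a,\cdot)$ for $a\in\Lambda$. This gives the second isomorphism.

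The form $\frac12(a,a)$ has Arf invariant 0 on $E_8/2E_8$ and on $U/2U$. Hence the Arf invariant of $\kappa_y$ is $\frac12(y_0,y_0)$. The formula for the parity follows from
\begin{equation*}
(y,y)=(y_0,y_0)+\tfrac12(k_1^2+k_2^2)\equiv(y_0,y_0)+1\pmod4.
\end{equation*}
The last assertion follows from Theorem~\ref{thB}, because $\Sp_{20}(\F_2)$ is transitive on quadratic forms with a given Arf invariant.
\end{proof}

\begin{rema}
The first isomorphism is an analogue, for GM varieties, of the description of the theta characteristics of a Jacobian as square roots of the canonical class. A general topological relation between quadratic refinements and integral lifts of Wu classes is developed in \cite{HS}.

The theorem shows that the intermediate Jacobian of the generic GM threefold or fivefold has no distinguished theta characteristic, but that some Hodge-special varieties do. If $\tilde y\in H^{2p}(\tX;\Z)$ is a Hodge class which spans, together with the Schubert classes, a lattice of discriminant $\pm d$ with $0<d\equiv4\pmod8$, its projection $y$ has square $d/4$. It thus defines a theta characteristic of $J(X)$, which is even when $d\equiv4\pmod{16}$ and odd when $d\equiv12\pmod{16}$.
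\end{rema}

\subsection{Galois representations}\label{sArith}

Let $k$ be a field of characteristic other than 2, with separable closure $\bar k$. Let $(W,q)$ be defined over $k$, with $M$ and $X$ smooth of dimensions $n+1$ and $n$. Set $H_2:=H^n_{\text{\'et}}(X_{\bar k};\Z_2)$, and let $\Lambda_2\subset H^{2p}_{\text{\'et}}(\tX_{\bar k};\Z_2)$ be the orthogonal of the Schubert classes.

\begin{coro}\label{coGalois}
There is an exact sequence of $\Gal(\bar k/k)$-modules
\begin{equation*}
0\to H_2/2H_2\to\Lambda_2^\vee/2\Lambda_2^\vee\to\F_2^{\oplus2}\to0,
\end{equation*}
where the action on the last term is trivial. If $k$ is finite, with Frobenius $F$, then
\begin{equation*}
\det(1-TF\mid\Lambda_2)\equiv(1-T)^2\det(1-TF\mid H_2)\pmod2.
\end{equation*}
\end{coro}

\begin{proof}
If $k$ has positive characteristic, lift $(W,q)$ to a complete discrete valuation ring of characteristic 0. By smooth and proper base change and comparison with singular cohomology, the results of Lemmas~\ref{leM} and~\ref{leK}, as well as the ranks and torsion-freeness in Section~\ref{sPer}, hold for 2-adic cohomology over $\bar k$ in all cases. The sequence~\eqref{eqSheaves} has an \'etale analogue defined over $k$, so the proof of Proposition~\ref{prSeq} gives the exact sequence equivariantly. Tate twists are trivial modulo 2, and $H^{2p}(M_{\bar k};\F_2)$ is spanned by Schubert classes, which are invariant.

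For the congruence, view $\Lambda_2$ and $\Lambda_2^\vee$ as two $F$-stable lattices in the same $\Q_2$-vector space. The characteristic polynomials of $F$ on them are equal, and we reduce modulo 2.
\end{proof}

\appendix

\section{Roots modulo 2}\label{app}

A {\sf root} of the lattice $\Lambda$ of~\eqref{eqLambda} is a vector of square 2.

\begin{lemm}\label{leLattice}
Every non-zero element of $\Lambda/2\Lambda^\vee$ is the class of a root. Consequently, the map $\tO^+(\Lambda)\to\Sp(\Lambda/2\Lambda^\vee)$ is surjective.
\end{lemm}

\begin{proof}
Lift the given element to a primitive vector $x\in\Lambda_0$. The lattice $\Lambda_0$ is even, unimodular, and contains $U^{\oplus2}$. By Eichler's criterion (\cite[Proposition~3.3]{GHS}), its primitive vectors of a given square form a single orbit under its isometry group. We may therefore write $x=e+mf$, where $e,f\in\Lambda_0$ are isotropic and $(e,f)=1$. If $m$ is odd, $e+f$ is a root congruent to $x$ modulo $2\Lambda^\vee$. If $m$ is even, $e+u_1$ is such a root, because $u_1\in2\Lambda^\vee$.

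The reflection in a root $r$ acts trivially on $\Lambda^\vee/\Lambda$. Since $r^\perp$ has signature $(19,2)$, the reflection has a fixed point in $\Omega$, hence preserves $\Omega^+$. So it belongs to $\tO^+(\Lambda)$, and it induces on $\Lambda/2\Lambda^\vee$ the transvection attached to the class of $r$. The image of $\tO^+(\Lambda)$ thus contains all transvections, and these generate the symplectic group.
\end{proof}

\begin{rema}
The root $e+u_1$ is what makes the monodromy group so large. The quadratic form $\frac12(a,a)$ on $\Lambda/2\Lambda$ takes the value 1 on all roots, but it is non-zero on the radical, and so does not descend to $H/2H$.
\end{rema}

\begin{thebibliography}{BMP}

\bibitem[AGV]{AGV} Arnold, V., Gusein-Zade, S., Varchenko, A., {\it Singularities of differentiable maps, Vol.~II,} Monographs in Mathematics {\bf83}, Birkh\"auser, 1988.

\bibitem[B]{B} Beauville, A., Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes, in {\it Complex analysis and algebraic geometry (G\"ottingen, 1985),} 8--18, Lecture Notes in Math. {\bf1194}, Springer, 1986.

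\bibitem[BMP]{BMP} Benedetti, V., Manivel, L., Perrin, N., Quantum cohomology and irrationality of Gushel--Mukai fourfolds, eprint {\tt arXiv:2603.17487}.

\bibitem[BS]{BS} Bloch, S., Srinivas, V., Remarks on correspondences and algebraic cycles, {\it Amer. J. Math.} {\bf105} (1983), 1235--1253.

\bibitem[CT]{CT} Carlson, J., Toledo, D., Discriminant complements and kernels of monodromy representations, {\it Duke Math. J.} {\bf97} (1999), 621--648.

\bibitem[DK1]{DK1} Debarre, O., Kuznetsov, A., Gushel--Mukai varieties: classification and birationalities, {\it Algebr. Geom.} {\bf5} (2018), 15--76.

\bibitem[DK2]{DK2} \bysame, Gushel--Mukai varieties: linear spaces and periods, {\it Kyoto J. Math.} {\bf59} (2019), 897--953.

\bibitem[DK3]{DK3} \bysame, Gushel--Mukai varieties: intermediate Jacobians, {\it \'Epijournal G\'eom. Alg\'ebrique} {\bf4} (2020), Art.~19.

\bibitem[DO]{DO} Dolgachev, I., Ortland, D., {\it Point sets in projective spaces and theta functions,} Ast\'erisque {\bf165}, 1988.

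\bibitem[vG]{vG} van Geemen, B., Some remarks on Brauer groups of K3 surfaces, {\it Adv. Math.} {\bf197} (2005), 222--247.

\bibitem[GHS]{GHS} Gritsenko, V., Hulek, K., Sankaran, G., Abelianisation of orthogonal groups and the fundamental group of modular varieties, {\it J. Algebra} {\bf322} (2009), 463--478.

\bibitem[HS]{HS} Hopkins, M., Singer, I., Quadratic functions in geometry, topology, and M-theory, {\it J. Differential Geom.} {\bf70} (2005), 329--452.

\bibitem[J]{J} Janssen, W., Skew-symmetric vanishing lattices and their monodromy groups, {\it Math. Ann.} {\bf266} (1983), 115--133.

\bibitem[L]{L} Lamotke, K., The topology of complex projective varieties after S.~Lefschetz, {\it Topology} {\bf20} (1981), 15--51.

\bibitem[M]{M} Mennicke, J., Zur Theorie der Siegelschen Modulgruppe, {\it Math. Ann.} {\bf159} (1965), 115--129.

\bibitem[O1]{O1} O'Grady, K., Irreducible symplectic 4-folds and Eisenbud--Popescu--Walter sextics, {\it Duke Math. J.} {\bf134} (2006), 99--137.

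\bibitem[O2]{O2} \bysame, Periods of double EPW-sextics, {\it Math. Z.} {\bf280} (2015), 485--524.

\end{thebibliography}

\end{document}
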